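# Stability of subcritical Caffarelli–Kohn–Nirenberg inequalities and exact entropy decay rates for fast diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonforte, Dolbeault, Nazaret and Simonov proved that the entropy of the weighted fast diffusion equation decays at an improved rate after a delay, provided the initial tail is no heavier than the Barenblatt tail. They conjectured that no delay is needed. We prove the conjecture for all subcritical exponents, with the optimal dependence on the size of the tail, and observe that it fails at the critical exponent. The proof rests on a constructive stability estimate for the subcritical Caffarelli–Kohn–Nirenberg inequalities, which needs no tail or moment assumption. For each improved rate, up to and including the spectral gap, we then give a necessary and sufficient condition on the initial datum for the entropy to decay at that rate.

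## 1. Introduction

### 1.1. Previous results

Consider on $\mathbb R^d$, $d\ge2$, the weighted fast diffusion equation in self-similar variables,
$$|x|^{-\gamma}\partial_tv+\nabla\cdot\big(|x|^{-\beta}v\,\nabla(v^{m-1}-|x|^{2\alpha})\big)=0,\qquad \alpha=1+\tfrac{\beta-\gamma}2. \tag{1.1}$$
Put $n=(d-\gamma)/\alpha$ and $m_1=1-1/n$. When the optimizers of the associated Caffarelli–Kohn–Nirenberg (CKN) inequality are radial, the relative entropy $\mathcal F$ decays at least like $e^{-4\alpha^2t}$.

Suppose that $\gamma<d$, $\gamma-2<\beta<\frac{d-2}d\gamma$ and $m_1<m<1$, and that $\beta$ lies strictly below the Felli–Schneider curve. Bonforte, Dolbeault, Nazaret and Simonov [1, Theorem 5] proved that
$$\mathcal F[v(t)]\le\mathcal F[v_0]\,e^{-(4\alpha^2+\zeta)t}\qquad\text{for }t\ge2T,$$
for some $\zeta,T>0$, if the tail of $v_0$ is no heavier than that of the Barenblatt profile. In [1, Section 5] they conjectured that one can take $T=0$, and pointed out that this would give constructive stability for the CKN inequalities.

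The closest other results known to me are these.

* Without weights, the estimate with $T=0$ holds for centred data [2].
* For the critical CKN inequality ($m=m_1$), stability is due to Wei and Wu [17], and to Frank and Peteranderl [14] on the Felli–Schneider curve. Li and Wei [16] obtained explicit constants, building on [11]. These results do not cover the three-norm inequalities that correspond to $m>m_1$.
* Sharp asymptotic rates are known for data bounded pointwise by Barenblatt profiles [3, 4, 10]. They rely on uniform convergence in relative error, which fails for every datum that violates the tail condition of [1]; see [6, Theorem 1.2].
* Tail-dependent rates were found in [13], in the different range of $m$ where solutions vanish in finite time.

### 1.2. Setting

As in [1], use the variables $r=|x|^\alpha$ and $\omega=x/|x|$. We also take $\alpha^2t$ as the new time, so all rates below must be multiplied by $\alpha^2$ to return to (1.1). On $X=(0,\infty)\times\mathbb S^{d-1}$ let
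$$d\mu=r^{n-1}dr\,d\omega,\qquad Df=\Big(f_r,\frac{\nabla_\omega f}{\alpha r}\Big),\qquad \Delta f=\operatorname{div}Df=f_{rr}+\frac{n-1}rf_r+\frac{\Delta_\omega f}{\alpha^2r^2},$$
where $d\omega$ is the uniform probability measure. Integrals and norms refer to $\mu$ unless stated otherwise. Set
$$\delta=\frac1{1-m},\quad p=\frac1{2m-1},\quad W=1+r^2,\quad B=W^{-\delta},\quad g=B^{\frac1{2p}}=W^{-\frac1{p-1}},\quad M=\int B.$$
Equation (1.1) becomes
$$v_t=-\operatorname{div}\big(v\,D(v^{m-1}-W)\big)=\tfrac1{m\delta}\Delta v^m+\operatorname{div}(v\,DW). \tag{1.2}$$

We assume throughout that $m_1<m<1$, that is, $\delta>n$. Define
$$\varepsilon=1-\alpha^2\frac{n-1}{d-1},\qquad k_*=2\delta-n>2,\qquad \xi=\frac{k_*}\delta\in(1,2),$$
and let $\eta>0$ solve $\eta(\eta+n-2)=(d-1)/\alpha^2$. The Felli–Schneider curve is $\varepsilon=0$, or equivalently $\eta=1$. The parameter range of [1, Theorem 5] becomes
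$$n>d,\qquad\varepsilon>0. \tag{1.3}$$
When (1.3) is not explicitly assumed, we also allow the curve ($n>d$, $\varepsilon=0$) and the unweighted case ($n=d$, $\alpha=1$). In all cases $\alpha\le1$.

Call $v\ge0$ *admissible* if $\int v=M$ and $\int r^2v<\infty$. For such $v$ put
$$\mathcal F[v]=\delta\int\big(B^m+mW(v-B)-v^m\big),\qquad \mathcal I[v]=m\delta\int v\,|D(v^{m-1}-W)|^2,$$
$$A_k[v]=\sup_{\rho>0}\rho^k\int_{r>\rho}v.$$
The tail condition of [1] is $A_{k_*}[v_0]<\infty$. On $\mathcal H=\{f\in L^{p+1}:Df\in L^2\}$ define
$$E(f)=(p^2-1)\int|Df|^2+4(\delta-n)\int|f|^{p+1},\qquad \mathcal E(h)=\int\Big(|Dh|^2+\frac{h^2}W+|h|^{p+1}\Big).$$
The sharp CKN inequality says that $\mathcal D[f]:=E(f)-E(g)\ge0$ whenever $\int|f|^{2p}=M$.

### 1.3. New results

**Theorem 1 (stability).** *Assume (1.3). There is a computable $c=c(d,n,m)>0$ such that every $0\le f\in\mathcal H$ with $\int f^{2p}=M$ satisfies*
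$$\mathcal D[f]\ge c\,\varepsilon\,\mathcal E(f-g).$$

"Computable" means that $c$ is obtained by elementary operations from the parameters, the sharp CKN constant, and standard Sobolev constants of an annulus and of $\mathbb R\times\mathbb S^{d-1}$. No compactness argument is used.

**Theorem 2 (no delay).** *Assume (1.3), and let $\kappa=2/(2\delta-d)$. There is a computable $c=c(d,n,m)>0$ with the following property. If $v_0$ is admissible, $A_{k_*}[v_0]\le A$ and $\zeta=c\,\varepsilon(1+A)^{-\kappa}$, then $\mathcal I[v_0]\ge(4+\zeta)\mathcal F[v_0]$ and*
$$\mathcal F[v(t)]\le\mathcal F[v_0]\,e^{-(4+\zeta)t}\qquad\text{for all }t\ge0. \tag{1.4}$$
*The powers of $\varepsilon$ and of $A$ are each optimal: if $A$ is large and (1.4) holds with some $\zeta$ for all such data, then*
$$\zeta\le\min\Big\{\frac{4\varepsilon}{1-\varepsilon},\ C(d,n,m,\alpha)\,A^{-\kappa}\Big\}.$$

For an admissible datum $v_0$, set
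$$\Lambda=\begin{cases}4\eta&\text{if }\eta<\xi\text{ and }\int r^\eta\omega\,v_0\ne0,\\ 4\xi&\text{otherwise.}\end{cases}$$

**Theorem 3 (exact rates).** *Let $v_0$ be admissible and $4<\lambda\le\Lambda$. Then*
$$\sup_{t\ge0}e^{\lambda t}\mathcal F[v(t)]<\infty\quad\Longleftrightarrow\quad A_{k(\lambda)}[v_0]<\infty,\qquad k(\lambda)=\frac{\lambda k_*}{\lambda+2k_*-4}.$$
*The threshold $\Lambda$ is optimal. One has $\liminf_{t\to\infty}e^{\Lambda t}\mathcal F[v(t)]>0$ if $\Lambda<4\xi$. The same holds if $\Lambda=4\xi$, $v_0\ne B$ and $\int r^2v_0\le\int r^2B$.*

We have $2<k(\lambda)<\min\{4,k_*\}$. Thus the full spectral rate is reached under a strictly weaker condition than that of [1]. A finite moment $\int r^4v_0$ always suffices, whereas $k_*\to\infty$ as $m\to1$. To my knowledge, Theorem 3 is new even for centred data of the unweighted equation.

**Corollary 4.** *Assume (1.3) and let $v_0$ be admissible. Then (1.4) holds for some $\zeta>0$ if and only if $\int r^kv_0<\infty$ for some $k>2$.*

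**The critical exponent must be excluded.** The function $\ell^{-n}B(r/\ell)$, with $\ell^\xi=1+e^{-2\xi t}$, solves (1.2) and has finite $A_{k_*}$. Its entropy is comparable to $(\ell-1)^2$, hence to $e^{-4\xi t}$. At $m=m_1$ we have $\xi=1$, so there is no improvement, with or without delay. This endpoint appears in the statement of [1, Theorem 5], but the proof there uses $m>m_1$.

**Method.** We bypass the parabolic carré du champ argument proposed in [1]. For radial functions we quantify the transport proof of [8], in the spirit of [7]. We control the angular energy by comparing two values of $\alpha$, a device also used in [16]. For Theorem 3 we replace uniform convergence in relative error by an averaged convergence on an exponentially growing ball.

## 2. Preliminaries

The letters $c,C$ denote positive constants, and $\asymp$ denotes two-sided comparability. Through Section 5.1 these constants are computable and depend only on $d,n,m$, except in the qualitative statements about a fixed solution in Section 4.

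Truncation, cutoff and mollification show that $C_c^\infty(X)$ is dense in $\mathcal H$. We use the sharp inequality of Dolbeault, Esteban, Loss and Muratori [12, Theorem 1.1], due to Del Pino and Dolbeault [9] in the unweighted case. For $\varepsilon\ge0$,
$$E(f)\ge E(g)\Big(\frac1M\int|f|^{2p}\Big)^\chi\quad\text{for all }f\in\mathcal H,\qquad\chi=1-\frac2{k_*}. \tag{2.1}$$
Those papers state that $g$ optimizes the scale-invariant form. To obtain (2.1) at mass $M$, minimize $E$ over mass-preserving dilations. The best dilate of $g$ is $g$ itself, because
$$-(p-1)\Delta g+2(\delta-n)g^p=2\delta g^{2p-1}. \tag{2.2}$$
Other masses follow from the scaling $f\mapsto\rho^{\delta-2}f(\rho r,\omega)$, which multiplies $\int|f|^{2p}$ by $\rho^{k_*}$ and $E$ by $\rho^{k_*-2}$.

For $q>2$ and $a,b\ge0$, let $P_q(a|b)=a^q-b^q-qb^{q-1}(a-b)$. We use the elementary estimates
$$P_q(a|b)\asymp b^{q-2}(a-b)^2+|a-b|^q\asymp(a^{q/2}-b^{q/2})^2,\qquad|a-b|^q\le|a^q-b^q|. \tag{2.3}$$

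Let $0\le f\in\mathcal H$ satisfy $\int f^{2p}=M$, and put $h=f-g$. The mass constraint reads $2p\int g^{2p-1}h=-\int P_{2p}(f|g)$. Expanding $E$ and using (2.2), we get
$$\mathcal D[f]=(p^2-1)\int|Dh|^2+4(\delta-n)\int P_{p+1}(f|g)-4m\delta\int P_{2p}(f|g). \tag{2.4}$$
Consequently
$$\mathcal D[f]\le C\mathcal E(h),\qquad\mathcal E(h)\le C\big(\mathcal D[f]+\|f^p-g^p\|_2^2\big). \tag{2.5}$$

For admissible $v$ we always write $v=f^{2p}$, $h=f-g$ and $Z=\int W|h|^{2p}$. Hölder's inequality gives $v^m\in L^1$. Since $1+m(w-1)-w^m\asymp(\sqrt w-1)^2$ for $w\ge0$,
$$\mathcal F=\delta\int\big(mWP_{2p}(f|g)-P_{p+1}(f|g)\big)\asymp\int W(\sqrt v-\sqrt B)^2\asymp\int\frac{h^2}W+Z. \tag{2.6}$$
By Cauchy–Schwarz,
$$\int W|v-B|\le C(\sqrt{\mathcal F}+\mathcal F). \tag{2.7}$$

We understand $\mathcal I$ as $(p^2-1)\int|Df+\frac1{p-1}f^pDW|^2$, which is finite exactly when $f\in\mathcal H$. When the square is expanded, the cross term is $4\int r\partial_rv^m=-4n\int v^m$. Hence $\mathcal I-4\mathcal F-E(f)$ is a constant, and evaluating at $B$ gives
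$$\mathcal I[v]-4\mathcal F[v]=\mathcal D[f]\ge0. \tag{2.8}$$

## 3. Proof of Theorem 1

**Lemma 5.** *If $0\le F\in\mathcal H$ is radial and $\int F^{2p}=M$, then $\|F^p-g^p\|_2^2\le C\mathcal D[F]$.*

*Proof.* Write $V=F^{2p}$ and $\mathcal D=\mathcal D[F]$. We first show that
$$L:=\int V\min\{1,\log^2(V/B)\}\le C\mathcal D. \tag{3.1}$$
By density and Fatou's lemma, we may assume that $F$ is smooth, positive, and a multiple of $g$ near $0$ and near $\infty$.

Define $T(r)$ by $\int_0^{T(r)}Bs^{n-1}ds=\int_0^rVs^{n-1}ds$. Then $T/r$ is bounded above and below, and
$$V=B(T)J,\qquad J=T'(T/r)^{n-1}.$$
In particular $\int VT^2=\int r^2B$ and $\int V^mJ^{1/\delta}=\int B^m$.

Expand $(p^2-1)\int(F'+\frac2{p-1}TF^p)^2\ge0$ and integrate by parts. This gives
$$E(F)\ge4\int V^m\Big(T'+(n-1)\frac Tr+\delta-n\Big)-4m\delta\int r^2B,$$
with equality for $F=g$, $T=r$. Subtracting the equality case and putting $G=J^{1/\delta}$,
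$$\mathcal D\ge4\int V^m\Big(T'+(n-1)\frac Tr+\delta-n-\delta G\Big).$$

Let $y_1=\log(T'/G)$, $y_2=\log(T/(rG))$ and $y_3=-\log G$. Take the weights $(w_1,w_2,w_3)=(1,n-1,\delta-n)$. Then $\sum w_i=\delta$ and $\sum w_iy_i=0$. Also $V^mG=V(1+T^2)\ge V$. Therefore
$$\mathcal D\ge4\int V\sum_iw_i(e^{y_i}-1-y_i)\ge\frac43\int V\sum_iw_i\min\{1,y_i^2\}.$$
On the other hand,
$$|\log(V/B)|=\Big|\log J+\delta\log\frac{1+r^2}{1+T^2}\Big|\le\delta|y_3|+2\delta|y_2-y_3|.$$
This proves (3.1).

Let $N=\int|F-g|^{2p}$. Since $V$ and $B$ have the same mass,
$$N\le\|V-B\|_1=2\int(V-B)_+\le2\sqrt{ML}\le C\sqrt{\mathcal D}.$$
Splitting into the sets $\{F\ge g/2\}$ and $\{F<g/2\}$ gives $\|F^p-g^p\|_2^2\le C(L+N)$. Apply (2.1) to $F-g$ and use (2.5):
$$N^\chi\le C\mathcal E(F-g)\le C_1(\mathcal D+N).$$
If $\mathcal D$ is below a computable threshold, then $C_1N^{1-\chi}\le1/2$. Hence $N\le\mathcal D$, and the lemma follows. Above the threshold, use $\|F^p-g^p\|_2^2\le2M$. ∎

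*Proof of Theorem 1.* Write $\mathcal D=\mathcal D[f]$. By (2.5), it suffices to prove $\|f^p-g^p\|_2^2\le C\mathcal D/\varepsilon$. The left side is at most $2M$, so we may assume $\mathcal D/\varepsilon\le c_0$ for a small $c_0\le1$. In particular $E(f)\le C$.

*Step 1: the angular energy.* Let $\Gamma=\int r^{-2}|\nabla_\omega f|^2$. Inequality (2.1) also holds with $\alpha^2$ replaced by $(d-1)/(n-1)$, and neither $E(g)$ nor $M$ depends on $\alpha$. Thus
$$\mathcal D\ge(p^2-1)\Big(\frac1{\alpha^2}-\frac{n-1}{d-1}\Big)\Gamma\ge(p^2-1)\,\varepsilon\,\Gamma. \tag{3.2}$$

*Step 2: the mass lost by averaging.* Let $F(r)=\int f\,d\omega$ and $\phi=f-F$. Since $\phi$ has zero spherical means,
$$\Theta:=M-\int F^{2p}=\int P_{2p}(f|F),$$
$$E(f)-E(F)=(p^2-1)\int|D\phi|^2+4(\delta-n)\int P_{p+1}(f|F).$$
Put $q=2n/(n-2)$, so that $p+1<2p<q$. By (2.3) and Young's inequality, for every $\tau>0$,
$$P_{2p}(f|F)\le\tau P_{p+1}(f|F)+C_\tau\big(F^{q-2}\phi^2+|\phi|^q\big).$$

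Cauchy–Schwarz gives $F(r)^2\le r^{2-n}\|F'\|_2^2/(n-2)$, so $F^{q-2}\le Cr^{-2}$. The Poincaré inequality on the sphere then yields $\int F^{q-2}\phi^2\le C\Gamma$.

For the last term, let $\psi(s,\omega)=e^{(n-2)s/2}\phi(e^s,\omega)$ on the cylinder $\mathbb R\times\mathbb S^{d-1}$. Then
$$\|\psi\|_{L^q}=\|\phi\|_q,\qquad\|\psi\|_{L^2}^2\le\frac\Gamma{d-1},\qquad\|\psi\|_{H^1}\le C\|D\phi\|_2\le C.$$
Since $d<n$, the Gagliardo–Nirenberg inequality on the cylinder reads $\|\psi\|_{L^q}\le C\|\psi\|_{H^1}^{d/n}\|\psi\|_{L^2}^{1-d/n}$. Hence, for every $\tau'>0$,
$$\int|\phi|^q\le C\|\phi\|_q^2\le C\|D\phi\|_2^{2d/n}\,\Gamma^{1-d/n}\le\tau'\|D\phi\|_2^2+C_{\tau'}\Gamma.$$
Choosing first $\tau$ and then $\tau'$ small, we obtain
$$\Theta\le\frac M{2E(g)}\big(E(f)-E(F)\big)+C\Gamma.$$
By (2.1), $E(F)\ge E(g)(1-\Theta/M)$, so $E(f)-E(F)\le\mathcal D+E(g)\Theta/M$. Absorbing $\Theta/2$ and using (3.2), we conclude that $\Theta\le C\mathcal D/\varepsilon$.

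*Step 3: conclusion.* Fix $c_0$ so that $\Theta\le M/2$. Let $\tilde F=(1-\Theta/M)^{-1/(2p)}F$, so that $\int\tilde F^{2p}=M$. Then $E(\tilde F)\le(1-\Theta/M)^{-1}E(f)$, and hence $\mathcal D[\tilde F]\le C\mathcal D/\varepsilon$. By (2.3) and Lemma 5,
$$\|f^p-F^p\|_2^2\le C\Theta,\qquad\|F^p-\tilde F^p\|_2^2\le\Theta,\qquad\|\tilde F^p-g^p\|_2^2\le C\mathcal D/\varepsilon.$$
The triangle inequality finishes the proof. ∎

## 4. The flow

We use the following known facts about the solution of (1.2) with an admissible datum.

**(S1)** The solution is unique, belongs to $C([0,\infty);L^1)$, conserves mass and obeys the comparison principle. It is bounded on compact time intervals in $(0,\infty)$. See [3, Part II], [5] and [6, Section 1.1].

**(S2)** For large $t$ one has $v(t)\ge(a+b(t)r^2)^{-\delta}$, with $a,b(t)\ge1$ and $b(t)\to1$. On each compact time interval in $(0,\infty)$, one has $\inf v/B>0$.

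The first part of (S2) is the lower bound by a delayed Barenblatt solution ([6, Theorem 1.1]; [1, Proposition 9] for all $d\ge2$), written in self-similar variables. It is applied to a compactly supported truncation of $v_0$ and passed to $v$ by comparison. The second part follows from the first and the Bénilan–Crandall estimate: by scaling and comparison, $t^{-\delta}u(t)$ is nonincreasing for solutions of $u_t=\Delta u^m$.

By (S1), (S2) and interior parabolic regularity, $v$ is smooth on $(0,\infty)\times X$. For smooth $\psi$ with compact spatial support in $X$,
$$\frac d{dt}\int v\psi=\int\Big(v(\psi_t-2r\psi_r)+\frac1{m\delta}v^m\Delta\psi\Big). \tag{4.1}$$

Fix a smooth nondecreasing function $\theta$ with $\theta=0$ on $[0,1]$, $\theta=1$ on $[2,\infty)$ and $|\theta'|+|\theta''|\le C\theta^m$. A high power of a standard cutoff will do. Let $M_t(\rho)=\int_{r>\rho}v(t)$. The next lemma is a form of the Herrero–Pierre estimate [15].

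**Lemma 6.** *For all $t\ge0$ and $\rho>0$, with $C=C(n,m)$,*
$$M_t(2\rho)\le C\big(M_0(\rho e^{2t})+\rho^{-k_*}\big),\qquad M_0(2\rho e^{2t})\le C\big(M_t(\rho)+\rho^{-k_*}\big).$$

*Proof.* Let $\ell(s)=\rho e^{2(t-s)}$, $\psi=\theta(r/\ell(s))$ and $Y(s)=\int v(s)\psi$. We may use $\psi$ in (4.1), since a cutoff at radius $L$ produces errors of size $O(M_s(L)+L^{-\xi})$.

We have $\psi_s=2r\psi_r$. Hölder's inequality on $\{\ell<r<2\ell\}$ therefore gives $|Y'|\le C\ell^{-\xi}Y^m$. Hence $|Y(t)^{1/\delta}-Y(0)^{1/\delta}|\le C\rho^{-\xi}$. Both claims follow, because $\xi\delta=k_*$. ∎

In particular, $\int_{r>\rho}r^2v(t)\to0$ as $\rho\to\infty$, uniformly in $t$. So $t\mapsto Wv(t)$ is continuous in $L^1$, and $\mathcal F(t):=\mathcal F[v(t)]$ is continuous on $[0,\infty)$.

**Lemma 7.** *One has $\mathcal F(t)+\int_0^t\mathcal I[v(s)]\,ds=\mathcal F(0)$. The moment $K(t)=\int r^2(v-B)$ satisfies*
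$$K'=-2\xi K-\frac{2n}{m\delta^2}\mathcal F. \tag{4.2}$$
*If $\eta\le\xi$, then*
$$\int r^\eta\omega\,v(t)=e^{-2\eta t}\int r^\eta\omega\,v_0. \tag{4.3}$$

*Proof.* By continuity it suffices to work on a compact time interval in $(0,\infty)$. There $Q=v^{m-1}-W$ satisfies $|Q|\le CW$, by (S2). If $e$ is the integrand of $\mathcal F$ and $\psi\in C_c^\infty(X)$, then
$$\frac d{dt}\int e\psi^2=-m\delta\int v|DQ|^2\psi^2-2m\delta\int vQ\psi\,DQ\cdot D\psi.$$
Choose cutoffs $0\le\psi_l\le1$ tending to $1$, such that $\int_{r<1}|D\psi_l|^2\to0$ and $|D\psi_l|\le Cr^{-1}\mathbf 1_{r>l}$ for $r\ge1$. This is possible because $n\ge2$. Then $\iint vQ^2|D\psi_l|^2\to0$. Cauchy–Schwarz shows first that $\iint v|DQ|^2\psi_l^2$ is bounded, and then that the time integral of the last term tends to zero. This proves the entropy identity.

We may also use $r^2$ and, if $\eta\le\xi$, the functions $r^\eta\omega_j$ in (4.1). The cutoff errors vanish at the origin because $v$ is bounded, and at infinity because $v^m+r^2v$ is integrable. Since $\Delta(r^\eta\omega_j)=0$, we get (4.3). Since $\Delta r^2=2n$ and $\int(v^m-B^m)=mK-\mathcal F/\delta$, we get (4.2). ∎

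Together with (2.7) and (2.8), Lemma 7 gives
$$\mathcal F(t)\le\mathcal F(0)e^{-4t},\qquad\|v(t)-B\|_1=O(e^{-2t}),\qquad K(t)=O(e^{-2\xi t}). \tag{4.4}$$

## 5. Proof of Theorem 2

### 5.1. The decay estimate

Let $\Omega_0=\{r<1\}$ and $\Omega_i=\{2^{i-1}\le r<2^i\}$ for $i\ge1$. For admissible $v$, put
$$N_i=2^{ik_*}\int_{\Omega_i}|h|^{2p}\le2^{ik_*}\int_{\Omega_i}|v-B|.$$

**Lemma 8.** *If $v$ is admissible and $f\in\mathcal H$, then for every $I\in\{0,1,\dots,\infty\}$,*
$$\int_{r<2^I}W|h|^{2p}\le C\Big(\sup_{i\le I}N_i\Big)^\kappa\mathcal E(h).$$

*Proof.* Identify $(r,\omega)$ with $r\omega\in\mathbb R^d$, and let $\Omega=\{1/2<r<1\}$. Apply the unweighted case of (2.1), whose exponent is $1-\kappa$, to an extension of a function $u$ on $\Omega$. On $\Omega$ the measure $\mu$ is comparable to Lebesgue measure, and $|\nabla u|\le|Du|$. Thus
$$\Big(\int_\Omega|u|^{2p}\Big)^{1-\kappa}\le C\int_\Omega\big(|Du|^2+u^2+|u|^{p+1}\big).$$
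For $i\ge1$, taking $u=2^{i(\delta-2)}h(2^ir,\omega)$ gives
$$2^{i(2-k_*)}N_i^{1-\kappa}\le C\int_{\Omega_i}\Big(|Dh|^2+\frac{h^2}W+|h|^{p+1}\Big).$$
For $i=0$, we have $N_0\le2M$ and $\chi\le1-\kappa$, so (2.1) gives $N_0^{1-\kappa}\le CN_0^\chi\le C\mathcal E(h)$. Finally, $\int_{\Omega_i}W|h|^{2p}\le C2^{i(2-k_*)}N_i$. Sum over $i\le I$. ∎

For all $i$ we have $N_i\le C(1+A_{k_*}[v])$. By (2.6), Lemma 8, Theorem 1 and (2.8),
$$\mathcal F[v]\le C(1+A_{k_*}[v])^\kappa\,\mathcal E(h)\le\frac C\varepsilon(1+A_{k_*}[v])^\kappa\big(\mathcal I[v]-4\mathcal F[v]\big).$$
Lemma 6 gives $A_{k_*}[v(t)]\le C(1+A)$ for all $t\ge0$. Hence $\mathcal I\ge(4+\zeta)\mathcal F$ along the whole flow, with $\zeta=c\,\varepsilon(1+A)^{-\kappa}$. Lemma 7 now yields (1.4).

### 5.2. Optimality

From now on, constants may also depend on $\alpha$.

*The power of $\varepsilon$.* The datum $B(1+\omega_1/2)$ has the same mass, second moment and tail as $B$. The last assertion of Theorem 3, proved independently in Section 7, gives $\zeta\le4(\eta-1)$. Moreover,
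$$(\eta-1)(\eta+n-1)=\frac{(n-1)\varepsilon}{1-\varepsilon},$$
so $\eta-1\le\varepsilon/(1-\varepsilon)$.

*The power of $A$.* Fix a unit vector $e_1$ and a nonzero function $0\le\phi_1\in C_c^\infty(\{|y|<1/2\})$. For $0<\ell\le1$ and large $\rho$, set
$$\phi=(\rho\ell)^{2-\delta}\,\phi_1\Big(\frac{r\omega-\rho e_1}{\rho\ell}\Big),\qquad N=\ell^{d-2\delta}\ge1.$$
Scaling gives
$$\int\phi^{2p}\asymp N\rho^{-k_*},\qquad\mathcal E(\phi)\le C\ell^2N\rho^{2-k_*}.$$
Let $v_0=\big((a+r^2)^{-1/(p-1)}+\phi\big)^{2p}$. The bump adds mass at most $CN\rho^{-k_*}$, and $\int(a+r^2)^{-\delta}=Ma^{-k_*/2}$. For large $\rho$ we can therefore choose $a$, with $0<a-1\le CN\rho^{-k_*}$, so that $\int v_0=M$. Then $A_{k_*}[v_0]\le C_2N$.

By (2.5) and (2.6), for $\rho$ large depending on $\ell$,
$$\mathcal I[v_0]-4\mathcal F[v_0]\le C\big(\mathcal E(\phi)+(a-1)^2\big)\le C\ell^2N\rho^{2-k_*},$$
$$\mathcal F[v_0]\ge c\int W\phi^{2p}-C(a-1)^{2p}\ge cN\rho^{2-k_*}.$$
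Since $\ell^2=N^{-\kappa}$, this gives $\mathcal I[v_0]\le(4+CN^{-\kappa})\mathcal F[v_0]$.

The function $\psi=v_0^{m-1}-a-r^2$ belongs to $C_c^\infty(X)$. Convexity of $\mathcal F$, conservation of mass and (4.1) give, as $t\to0$,
$$\mathcal F(t)-\mathcal F(0)\ge-m\delta\int\psi\,(v(t)-v_0)=-t\,\mathcal I[v_0]+o(t).$$
So (1.4) forces $\zeta\le CN^{-\kappa}$. Taking $N=A/C_2$ completes the proof of Theorem 2. ∎

## 6. A nonlinear spectral gap estimate

Let $\mathcal S$ consist of $1$ and $r^2$, together with $r^\eta\omega_1,\dots,r^\eta\omega_d$ if $\eta\le\xi$. Every $\Phi\in\mathcal S$ satisfies $|\Phi|\le W$. Put $d\nu=BW^{-1}d\mu$ and $\mathsf q(u)=\int B|Du|^2$. The spectrum of this form was studied in [3, Part I]. We include a proof of the statement we need.

**Lemma 9.** *There are $\xi'>\xi$ and $C$ such that every $u\in L^2(\nu)$ with $\mathsf q(u)<\infty$ satisfies*
$$\mathsf q(u)\ge2\delta\xi'\int u^2d\nu-C\sum_{\Phi\in\mathcal S}\Big(\int u\Phi\,d\nu\Big)^2.$$

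*Proof.* The form has core $C_c^\infty(X)$, and its operator is $\mathcal L=-W\Delta+2\delta r\partial_r$. We use the ground state representation: if $\Psi>0$ and $\mathcal L\Psi\ge\Lambda_0\Psi$ on an open set, then $\mathsf q(u)\ge\Lambda_0\int u^2d\nu$ for $u$ supported there. The same holds within each spherical harmonic sector.

For $s=(k_*+2)/2$ we have $\mathcal Lr^s=(s^2-O(r^{-2}))r^s$ at infinity. The form domain embeds compactly in $L^2$ of each ball, by Rellich's theorem and (2.1). By Persson's theorem, the essential spectrum lies in $[s^2,\infty)$, and $s^2>2k_*=2\delta\xi$. It remains to show that all eigenfunctions with eigenvalue at most $2k_*$ lie in the span of $\mathcal S$.

In the sector of degree $l$, let $\eta_l\ge0$ solve $\eta_l(\eta_l+n-2)=l(l+d-2)/\alpha^2$. Then $\eta_0=0$ and $\eta_1=\eta$. For $l\ge2$ we have $\eta_l\ge2>\xi$, because $2d/\alpha^2\ge2d(n-1)/(d-1)\ge2n$.

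The positive function $r^{\eta_l}$ solves the eigenvalue equation in this sector with value $2\delta\eta_l$. So sectors with $\eta_l>\xi$ contribute nothing.

If $\eta_l\le\xi$, then $r^{\eta_l}$ is an eigenfunction. A direct computation shows that
$$\Psi_l=r^{\eta_l}\big((k_*-2\eta_l)r^2-n-2\eta_l\big)$$
solves the eigenvalue equation with value $\lambda_l=2k_*+2\eta_l(\delta-2)$. It has at most one zero $r_0>0$. Thus $\mathsf q(u)\ge\lambda_l\int u^2d\nu$ on a subspace of codimension at most one, given by $u(r_0)=0$. By the min–max principle, $r^{\eta_l}$ is the only eigenfunction in this sector with eigenvalue below $\lambda_l$.

For $l=1$ this suffices, since $\lambda_1>2k_*$. For $l=0$ we have $\lambda_0=2k_*$, and its radial eigenspace is spanned by $\Psi_0\in\operatorname{span}\{1,r^2\}$. Indeed, an independent solution has derivative of order $r^{1-n}$ at the origin, and so has infinite energy. ∎

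**Lemma 10.** *There are $\Lambda_1>4\xi$ and $C$ such that every admissible $v$ satisfies*
$$\mathcal I\ge\Lambda_1\mathcal F-CZ-C\mathcal F^2-C\sum_{\Phi\in\mathcal S}\Big(\int(v-B)\Phi\Big)^2.$$

*Proof.* We may assume $\mathcal I<\infty$. Write $P_q=P_q(f|g)$. By (2.4), (2.6) and (2.8),
$$\mathcal I=(p^2-1)\int|Dh|^2-4n\int P_{p+1}+4m\delta\int r^2P_{2p}.$$
Set $u=h/g^p$. Then $\int u^2d\nu=\int h^2/W$, and integration by parts gives
$$\mathsf q(u)=\int\Big(|Dh|^2-n\delta\frac{h^2}W+\delta(\delta+2)\frac{r^2h^2}{W^2}\Big).$$
Taylor expansion in $h/g\in[-1,\infty)$ gives, for every $\tau>0$,
$$\Big|P_{p+1}-\frac{p(p+1)}2\frac{h^2}W\Big|+W\Big|P_{2p}-p(2p-1)\frac{h^2}{W^2}\Big|\le\tau\frac{h^2}W+C_\tau W|h|^{2p}.$$
Using $\delta=2p/(p-1)$, $m=(p+1)/(2p)$ and (2.6), we deduce
$$\big|\mathcal I-(p^2-1)\mathsf q(u)\big|+\Big|\mathcal F-\frac\delta2(p^2-1)\int u^2d\nu\Big|\le C\tau\mathcal F+C_\tau Z.$$
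For $\Phi\in\mathcal S$ we also have
$$\Big|2p\int u\Phi\,d\nu-\int(v-B)\Phi\Big|=\Big|\int P_{2p}\Phi\Big|\le C\mathcal F.$$
Apply Lemma 9 and choose $\tau$ small. ∎

## 7. Proofs of Theorem 3 and Corollary 4

In this section constants may also depend on $v_0$ and $\lambda$. Put
$$k=k(\lambda),\qquad\sigma=\frac\lambda{k_*-2},\qquad R=R(t)=e^{\sigma t}.$$
Then
$$k=\frac{\sigma k_*}{\sigma+2},\qquad e^{-2kt}=R^{k-k_*},\qquad e^{-\lambda t}=R^{2-k_*}.$$
Thus $R(t)$ is the radius at which an initial tail $\rho^{-k}$, transported by the drift, meets the Barenblatt tail.

### Necessity

Suppose that $\mathcal F(t)\le Ce^{-\lambda t}$. Since $v\le2B+2(\sqrt v-\sqrt B)^2$, estimate (2.6) gives
$$M_t(R)\le CR^{-k_*}+CR^{-2}\mathcal F(t)\le CR^{-k_*}.$$
By Lemma 6, $M_0(2e^{(\sigma+2)t})\le Ce^{-\sigma k_*t}$ for all $t\ge0$. Hence $A_k[v_0]<\infty$.

### Sufficiency

Suppose that $A_k[v_0]<\infty$.

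*Step 1: the outer region.* Lemma 6 gives $M_t(\rho)\le C(R^{k-k_*}\rho^{-k}+\rho^{-k_*})$. Since $k>2$, for each fixed $\rho_0>0$ and all large $t$,
$$M_t(R)\le CR^{-k_*},\qquad\int_{r>\rho_0R/2}W(v+B)\le C_{\rho_0}e^{-\lambda t}. \tag{7.1}$$

*Step 2: the inner region.* We claim that for every $\tau>0$ there is $\rho_0\in(0,1)$ such that, for all large $t$,
$$N_i(t)\le\tau\qquad\text{whenever }2^i\le\rho_0R(t). \tag{7.2}$$

Let $w=(v-B)_+$. Concavity gives $(v^m-B^m)_+\le mWw$. Both $v$ and $B$ are classical solutions on $X$. Kato's inequality therefore shows that, for smooth $\psi\ge0$ with compact spatial support,
$$\frac d{dt}\int w\psi\le\int w\,\mathcal G\psi,\qquad\mathcal G\psi:=\psi_t-2r\psi_r+\delta^{-1}W(\Delta\psi)_+.$$

Choose $j\in[2,k_*)$ with $\sigma(k_*-j)\le1$. Then
$$\mathcal Gr^j=-\delta^{-1}\big(j(k_*+2-j)-j(j+n-2)r^{-2}\big)r^j.$$
Since $j(k_*+2-j)\ge2k_*>2\delta$, there is $r_0\ge2$ such that $\mathcal Gr^j\le-2r^j$ for $r\ge r_0$.

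Take $\psi=r^j\theta(r)\big(1-\theta(r/R(t))\big)$. Once $R\ge r_0$,
$$\mathcal G\psi\le-2\psi+C\mathbf 1_{r\le r_0}+CR^j\mathbf 1_{r\ge R}.$$
By (4.4) and (7.1), the quantity $Y=\int w\psi$ satisfies
$$Y'+2Y\le C\big(e^{-2t}+R^{j-k_*}\big).$$
Our choice of $j$ gives $Y\le CR^{j-k_*}$. Hence
$$2^{ik_*}\int_{\Omega_i}(v-B)_+\le C\,(2^i/R)^{k_*-j}\qquad\text{for }4\le2^i\le R.$$

For the negative part, (S2) gives $(B-v)_+\le\delta B\big((a-1)/W+b(t)-1\big)$. Therefore
$$2^{ik_*}\int_{\Omega_i}(B-v)_+\le C\big(4^{-i}+b(t)-1\big).$$
These two bounds prove (7.2) for $i\ge i_0$, if $i_0$ is large and $\rho_0$ is small. For the finitely many $i<i_0$, use $\|v(t)-B\|_1\to0$.

*Step 3: the differential inequality.* By (2.5), (2.6) and (2.8), $\mathcal E(h)\le C\mathcal I$. Apply Lemma 8 with the largest $I$ such that $2^I\le\rho_0R$. Outside that ball use $|h|^{2p}\le v+B$ and (7.1). For large $t$ this gives
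$$Z\le C\tau^\kappa\mathcal I+C_\tau e^{-\lambda t},$$
where the first constant is independent of $\tau$.

By conservation of mass, (4.3), (4.4) and $\Lambda<8$,
$$\mathcal F^2+\sum_{\Phi\in\mathcal S}\Big(\int(v-B)\Phi\Big)^2\le Ce^{-\Lambda t}\le Ce^{-\lambda t}.$$
Lemma 10 now gives
$$(1+C\tau^\kappa)\,\mathcal I\ge\Lambda_1\mathcal F-C_\tau e^{-\lambda t}.$$
Fix $\tau$ so small that $\Lambda_2:=\Lambda_1/(1+C\tau^\kappa)>4\xi$. Then $\mathcal F'\le-\Lambda_2\mathcal F+Ce^{-\lambda t}$ for almost every large $t$. Since $\Lambda_2>4\xi\ge\lambda$, Gronwall's lemma yields $\mathcal F(t)\le Ce^{-\lambda t}$. This includes the endpoint $\lambda=\Lambda$.

### Optimality of $\Lambda$

By (2.7), $|\int(v-B)\Phi|\le C\sqrt{\mathcal F(t)}$ for $\Phi\in\mathcal S$.

If $\Lambda<4\xi$, then (4.3) gives $\mathcal F(t)\ge ce^{-4\eta t}$.

If $K(0)\le0$ and $v_0\ne B$, then (4.2) shows that $e^{2\xi t}K(t)$ is nonincreasing, and negative for $t>0$. Hence $\mathcal F(t)\ge ce^{-4\xi t}$ for $t\ge1$. This proves Theorem 3. ∎

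### Proof of Corollary 4

Under (1.3) we have $\Lambda>4$, and $k(\lambda)\downarrow2$ as $\lambda\downarrow4$. If (1.4) holds, Theorem 3 gives $A_k[v_0]<\infty$ for some $k>2$. All moments of order between $2$ and $k$ are then finite.

Conversely, suppose that $v_0$ has a finite moment of order greater than $2$. We may assume $v_0\ne B$. The function $G(t)=e^{4t}\mathcal F(t)/\mathcal F(0)$ is nonincreasing, and it decays exponentially by Theorem 3.

The proof of Theorem 1 gives $\mathcal D\ge c\|\sqrt v-\sqrt B\|_2^2$. By $L^1$ continuity, the right side is bounded below by a positive constant on some interval $[0,t_0]$. Since $G'=-e^{4t}\mathcal D/\mathcal F(0)$, we get $G(t)\le e^{-c't}$ on $[0,t_0]$, and $G(t)\le G(t_0)<1$ afterwards. Together with the exponential decay at infinity, this gives $G(t)\le e^{-\zeta t}$ for all $t\ge0$, for some $\zeta>0$. ∎

## References

1. M. Bonforte, J. Dolbeault, B. Nazaret, N. Simonov, *Constructive stability results in interpolation inequalities and explicit improvements of decay rates of fast diffusion equations*, Discrete Contin. Dyn. Syst. 43 (2023); arXiv:2202.09693.
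2. M. Bonforte, J. Dolbeault, B. Nazaret, N. Simonov, *Stability in Gagliardo–Nirenberg–Sobolev inequalities: flows, regularity and the entropy method*, Mem. Amer. Math. Soc. (2025).
3. M. Bonforte, J. Dolbeault, M. Muratori, B. Nazaret, *Weighted fast diffusion equations, Parts I and II*, Kinet. Relat. Models 10 (2017); arXiv:1602.08319 and 1602.08315.
4. M. Bonforte, J. Dolbeault, G. Grillo, J. L. Vázquez, *Sharp rates of decay of solutions to the nonlinear fast diffusion equation via functional inequalities*, Proc. Natl. Acad. Sci. USA 107 (2010).
5. M. Bonforte, N. Simonov, *Quantitative a priori estimates for fast diffusion equations with Caffarelli–Kohn–Nirenberg weights. Harnack inequalities and Hölder continuity*, Adv. Math. 345 (2019).
6. M. Bonforte, N. Simonov, *Fine properties of solutions to the Cauchy problem for a fast diffusion equation with Caffarelli–Kohn–Nirenberg weights*, Ann. Inst. H. Poincaré C 40 (2023); arXiv:2002.09967.
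7. A. Cianchi, N. Fusco, F. Maggi, A. Pratelli, *The sharp Sobolev inequality in quantitative form*, J. Eur. Math. Soc. 11 (2009).
8. D. Cordero-Erausquin, B. Nazaret, C. Villani, *A mass-transportation approach to sharp Sobolev and Gagliardo–Nirenberg inequalities*, Adv. Math. 182 (2004).
9. M. Del Pino, J. Dolbeault, *Best constants for Gagliardo–Nirenberg inequalities and applications to nonlinear diffusions*, J. Math. Pures Appl. 81 (2002).
10. J. Denzler, H. Koch, R. McCann, *Higher-order time asymptotics of fast diffusion in Euclidean space: a dynamical systems approach*, Mem. Amer. Math. Soc. 234 (2015).
11. J. Dolbeault, M. J. Esteban, A. Figalli, R. L. Frank, M. Loss, *Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence*, Camb. J. Math. 13 (2025).
12. J. Dolbeault, M. J. Esteban, M. Loss, M. Muratori, *Symmetry for extremal functions in subcritical Caffarelli–Kohn–Nirenberg inequalities*, C. R. Math. 355 (2017); arXiv:1605.06373.
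13. M. Fila, J. L. Vázquez, M. Winkler, E. Yanagida, *Rate of convergence to Barenblatt profiles for the fast diffusion equation*, Arch. Ration. Mech. Anal. 204 (2012).
14. R. L. Frank, J. W. Peteranderl, *Degenerate stability of the Caffarelli–Kohn–Nirenberg inequality along the Felli–Schneider curve*, Calc. Var. Partial Differential Equations 63 (2024).
15. M. A. Herrero, M. Pierre, *The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$*, Trans. Amer. Math. Soc. 291 (1985).
16. H. Li, J. Wei, *Sharp dimensional dependence of the stability constants in the Caffarelli–Kohn–Nirenberg inequality*, arXiv:2610.41474 (2026).
17. J. Wei, Y. Wu, *On the stability of the Caffarelli–Kohn–Nirenberg inequality*, Math. Ann. 384 (2022).
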